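\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\simul}{\preccurlyeq}
\newcommand{\step}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\wstep}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\dstep}[1]{\stackrel{#1}{\rightsquigarrow}}

\title{\bf A Short Proof that Simulation Over One-counter Nets\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hofman, Lasota, Mayr and Totzke proved that strong and weak simulation preorder on
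one-counter nets can be checked in polynomial space, matching a lower bound of Srba.
We give a short, self-contained proof of this upper bound that covers both preorders at once.
Its core is a derivation of the Belt Theorem, with polynomial bounds, from one finite
first-cycle game per slope.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\paragraph{The model.}
A one-counter net (OCN) is a finite automaton with a counter that must stay non-negative
and has no zero test. Comparing two nets by simulation leads to a game with two counters,
one for each player, in which a larger counter never hurts its owner.

\paragraph{Previous results on simulation checking.}
Abdulla and \v{C}er\={a}ns~\cite{AC1998} proved strong simulation on OCN decidable.
Geometric proofs followed~\cite{JMS1999,JKM2000}. They rest on the \emph{Belt Theorem}:
for each pair of control-states, the boundary between the two winning regions runs between
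two parallel lines. Srba~\cite{Srb2009} showed that the problem is PSPACE-hard, and
Hofman, Mayr and Totzke~\cite{HMT2013} that weak simulation is decidable too.

The PSPACE upper bounds are due to Hofman, Lasota, Mayr and Totzke~\cite{HLMT2013,HLMT2016}.
They bound the belts by means of a Slope Game with many phases, whose strategies are
transferred to the simulation game segment by segment, and then prove that the preorder is
periodic inside the belts. For weak simulation they construct a sequence of approximating
nets and bound its growth by a refined analysis of the belts.
The simplest proof for strong simulation that we know of is by Jan\v{c}ar, Osi\v{c}ka and
Sawa~\cite{JOS2023}. They first prove a qualitative Belt Theorem by a geometric argument,
and afterwards derive the polynomial bounds from it.

\paragraph{Our contribution.}
We reprove both upper bounds by a single argument, with three simplifications.
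\begin{enumerate}
\item The belts and their bounds come from one induction over a fixed list of fractions.
  Each step looks at a finite game that stops at its first cycle and compares this cycle
  with a fixed slope.
\item The vertical belts are identified beforehand, by a shifting argument. After that,
  unbounded internal behaviour of the simulating net is just one more way to win the finite
  game. So weak simulation needs no approximants.
\item The algorithm does not need the preorder to be periodic. It pumps whichever
  certificate it has guessed.
\end{enumerate}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & polynomial belts & weak simulation\\ \hline
\cite{HLMT2013,HLMT2016} & Slope Game with many phases & sequence of approximating nets\\ \hline
\cite{JOS2023} & qualitative theorem first, then bounds & not treated\\ \hline
this paper & one first-cycle game per slope & same proof as for strong\\ \hline
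\end{tabular}
\end{center}

Several ingredients are borrowed. Judging plays by the slopes of their cycles comes
from~\cite{AC1998,HLMT2013}, and our finite game is close to a single phase of the Slope Game.
Prolonging a first-cycle strategy by deleting cycles goes back to Ehrenfeucht and
Mycielski~\cite{EM1979} (see also~\cite{AR2014}) and is the ``rollback'' of~\cite{HLMT2013}.
Least sufficient counter values, and the gap argument that bounds them, are standard for
energy games~\cite{BCDGR2011}; the link to simulation is made in~\cite{AAHMKT2014}.
Our shifting argument is related to one in~\cite{AAHMKT2014} and to the ``vector travel''
of~\cite{JOS2023}. Summarising weak steps with an effect $\omega$ is from~\cite{HMT2013},
and guessing a simulation through a moving window is from~\cite{HLMT2013}.
Everything that the upper bound needs is proved below, apart from textbook facts about games
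and Savitch's theorem that NPSPACE${}={}$PSPACE.

\section{Problem Statement}\label{sec:problem}

\begin{definition}[One-Counter Nets]
An \emph{OCN} $\net=(Q,\Act,\delta)$ has finitely many control-states $Q$, finitely many
actions $\Act$, and transitions $\delta\subseteq Q\times\Act\times\{-1,0,1\}\times Q$.
Its configurations are written $qx$, with $q\in Q$ and $x\in\N$. A transition $(q,a,d,p)$
has \emph{effect} $d$, and yields the step $qx\step{a}p(x+d)$ whenever $x+d\ge0$.
For a distinguished action $\tau$, the \emph{weak steps} are
${\wstep{\tau}}=(\step{\tau})^*$ and, for $a\neq\tau$,
${\wstep{a}}=(\step{\tau})^*\step{a}(\step{\tau})^*$.
\end{definition}

Fix two nets $\net$ and $\net'$ with control-states $Q$ and $Q'$. Let $\dstep{a}$ stand for
$\step{a}$ in the \emph{strong} case and for $\wstep{a}$ in the \emph{weak} case.
A relation $R$ between their configurations is a \emph{simulation} if, whenever
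$(c,c')\in R$ and $c\step{a}c_1$, there is a step $c'\dstep{a}c_1'$ with $(c_1,c_1')\in R$.
We write $\simul$ for the largest simulation. Equivalently, $c\simul c'$ iff Duplicator wins
the \emph{Simulation Game} from $(c,c')$. In each round of this game Spoiler takes a step
$\step{a}$ in $\net$ and Duplicator answers with a step $\dstep{a}$ in $\net'$.
Spoiler wins iff Duplicator is eventually unable to answer.

\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\bf Strong (Weak) Simulation Checking}\\ \hline
\sc Input: & Nets $\net,\net'$ and configurations $q_0n$, $q_0'n'$, with $n,n'$ in binary.\\
\sc Question: & Does $q_0n\simul q_0'n'$ hold in the strong (weak) case?
\end{tabular}
\medskip

\begin{theorem}\label{thm:main}
Strong and Weak Simulation Checking are in PSPACE.
\end{theorem}

Strong Simulation Checking for OCN is PSPACE-hard~\cite{Srb2009}, and the two problems agree
on nets that do not use $\tau$. Hence both are PSPACE-complete.

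\paragraph{Outline of the proof.}
We study the least counter value with which Duplicator wins, as a function of Spoiler's counter.
Section~\ref{sec:belt} characterises this function by local inequalities and states that it is
almost linear, and Section~\ref{sec:beltproof} proves this.
In Section~\ref{sec:pspace} we guess an almost linear solution of the inequalities on an
exponentially long interval and extend it by pumping.
These sections use only a finite table that describes Duplicator's steps.
The table is obvious in the strong case, and Section~\ref{sec:weak} supplies it in the weak case.

\section{Polynomially Bounded Belts}\label{sec:belt}

We treat $y+\omega$ as larger than every natural number.

\begin{definition}[Reply table]\label{def:table}
A \emph{reply table} of width $W\ge1$ lists, for each $q'\in Q'$ and $a\in\Act$, some triples
$(g,e,p')$ with \emph{guard} $g\in\{0,\dots,W\}$, \emph{effect}
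$e\in\{-W,\dots,W\}\cup\{\omega\}$ and $p'\in Q'$, such that for all $y\in\N$:
\begin{itemize}
\item[(R1)] If $(g,e,p')$ is listed and $y\ge g$, then $q'y\dstep{a}p'y'$ holds for $y'=y+e$
  if $e\ne\omega$, and for arbitrarily large $y'$ if $e=\omega$.
\item[(R2)] If $q'y\dstep{a}p'y'$, then some listed $(g,e,p')$ has $y\ge g$ and $y'\le y+e$.
\end{itemize}
\end{definition}

In the strong case we take $W=1$ and list $(\max\{0,-e\},e,p')$ for each transition $(q',a,e,p')$.

Fix a reply table. Let $S=Q\times Q'$ and $K=|S|$, and call the elements of $S$ \emph{states}.
A \emph{challenge} at $s=(q,q')$ is a transition $(q,a,d,p)$ of $\net$. It is \emph{enabled} at
$x$ if $x+d\ge0$. Its \emph{replies} are the triples $(g,e,t)$ with $t=(p,p')$ and $(g,e,p')$
listed for $q'$ and $a$. Define the \emph{threshold}
\[
f(s,x)\;=\;\min\{y\in\N : qx\simul q'y\}\;\in\;\N\cup\{\infty\}.
\]
Every step can also be taken, with the same effect, from a larger counter value.
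Hence $qx\simul q'y$ iff $y\ge f(s,x)$, and $f(s,x)$ is non-decreasing in $x$.

\begin{definition}[Good, safe]
Let $h:S\times\N\to\N\cup\{\infty\}$. The values $h(\cdot,x)$ form its \emph{column} $x$.
A reply $(g,e,t)$ to a challenge with effect $d$ is \emph{good} for $h$ at $(s,x)$ if
\[
h(s,x)\ge g,\qquad h(t,x+d)<\infty,\qquad h(t,x+d)\le h(s,x)+e .
\]
We call $h$ \emph{safe at $x$} if, whenever $h(s,x)<\infty$, each challenge at $s$ that is
enabled at $x$ has a good reply. It is \emph{safe} if it is safe at every $x$.
\end{definition}

\begin{lemma}\label{lem:least}
The threshold $f$ is the pointwise least safe function.
\end{lemma}
\begin{proof}
With counter value $f(s,x)$, Duplicator can answer each enabled challenge by a step that stays
in $\simul$, and (R2) turns this step into a good reply. So $f$ is safe.
If $h$ is safe, then $\{(qx,q'y): y\ge h((q,q'),x)\}$ is a simulation by (R1), and so $f\le h$.
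\end{proof}

The constants of the Belt Theorem and its candidate slopes are
\[
\Delta=2K^2W,\qquad C=2\Delta^2,\qquad
\Gamma=\{\rho'/\rho \;:\; \rho,\rho'\in\N,\ 1\le\rho\le K,\ \rho'\le KW\}.
\]
Given slopes $\lambda_s\in\Gamma\cup\{\infty\}$ for $s\in S$, we say that column $x$ of $h$
\emph{fits} $\lambda$ if for all $s$:
\begin{enumerate}
\item if $\lambda_s<\infty$, then $|h(s,x)-\lambda_sx|\le C$;
\item if $\lambda_s=\infty$ and $x\ge K$, then $h(s,x)=\infty$;
\item if $\lambda_s=\infty$ and $x<K$, then $h(s,x)=\infty$ or $h(s,x)\le2C$.
\end{enumerate}

\begin{theorem}[Belt Theorem]\label{thm:belt}
There is $\lambda:S\to\Gamma\cup\{\infty\}$ such that all columns of $f$ fit $\lambda$.
\end{theorem}

Points 1 and 2 are the usual statement with polynomial slopes and widths, where
$\lambda_s=\infty$ means a vertical belt. We have not optimised $C$;
a better constant for the strong case is given in~\cite{HLMT2016}.

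\section{Proof of the Belt Theorem}\label{sec:beltproof}

\subsection{Vertical Belts}

\begin{lemma}\label{lem:vertical}
There is a set $F\subseteq S$ such that $f(s,x)<\infty$ for all $s\in F$ and all $x$,
and $f(s,x)=\infty$ for all $s\notin F$ and all $x\ge K$.
\end{lemma}
\begin{proof}
The sets $F_x=\{s: f(s,x)<\infty\}$ decrease with $x$, so $F_c=F_{c+1}$ for some $c\le K$.
Choose $D\in\N$ with $f(s,c+1)\le f(s,c)+D$ for all $s$, and put
\[
h(s,x)=\begin{cases} f(s,x) & \text{if } x\le c,\\
\min\{f(s,x),\ f(s,x-1)+D\} & \text{if } x>c.\end{cases}
\]
We check that $h$ is safe. Where $h(s,x)=f(s,x)$, good replies for $f$ remain good, as $h\le f$.
Elsewhere $h(s,x)=f(s,x-1)+D$, and $x\ge c+2$ by the choice of $D$. Then each challenge is
enabled at $x-1$ and has a good reply $(g,e,t)$ for $f$ at $(s,x-1)$. This reply is good for
$h$ at $(s,x)$, because $h(t,x+d)\le f(t,x-1+d)+D$.

By Lemma~\ref{lem:least}, $f(s,x)\le f(s,x-1)+D$ for all $x>c$.
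So $F_x=F_c$ for all $x\ge c$, and we take $F=F_c$.
\end{proof}

\subsection{Cycle Game}

Enumerate $\Gamma$ as $0=\alpha_0<\alpha_1<\dots<\alpha_m=KW$, and note that $m\le\Delta/2$.
For $0\le i\le m$ and real $\beta\ge0$, we collect the states that obey a linear upper or lower bound:
\begin{align*}
U_i&=\{s\in F : f(s,x)\le\lceil\alpha_ix+(i+2)\Delta\rceil\text{ for all }x\},
  \qquad U_{-1}=\emptyset,\\
L_\beta&=\{s\in F : f(s,x)\ge\beta(x-2K)-KW\text{ for all }x\}.
\end{align*}
We aim to show that a state outside $U_i$ obeys the lower bound for the \emph{next} slope,
$\alpha_{i+1}$.

\begin{definition}[Cycle Game]
The game $G_i$ is played on $F$, and ignores counters and guards. In each round Spoiler picks
a challenge at the current state. Duplicator picks a reply $(g,e,t)$ to it with $t\in F$, and
$t$ becomes the current state. A player without a move loses.
Duplicator wins as soon as the current state is in $U_{i-1}$ or he picks a reply with effect $\omega$.
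Failing that, the play stops when a state occurs for the second time.
The rounds between the two occurrences form a \emph{cycle}. If their challenges have total effect
$\bar d$ and their replies have total effect $\bar e$, then Duplicator wins if
$\bar e\ge\alpha_i\bar d$, and Spoiler wins otherwise.
\end{definition}

A play has at most $K$ rounds, so from each state one of the players has a winning strategy.

\paragraph{Rollback.}
The winner can continue beyond a cycle. Whenever a cycle closes, the winner deletes it from the
record of the play. What remains is an unfinished play that conforms to the strategy and ends in the
current state, so the strategy applies again. At any time, the rounds played so far consist of
\emph{deleted cycles, each satisfying the winner's condition, and at most $K$ other rounds}.

\begin{lemma}\label{lem:duplicator}
If Duplicator wins $G_i$ from $s$, then $s\in U_i$.
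\end{lemma}
\begin{proof}
Start the Simulation Game in $s$ with counter values $x$ and $y\ge\alpha_ix+(i+2)\Delta$.
Duplicator follows his strategy with rollback, and carries out its replies by (R1).
The deleted cycles do not decrease $y-\alpha_ix$, and the other rounds decrease it by at most
$K(W+\alpha_i)\le\Delta$ in total. So the current counter values satisfy
\[
y\;\ge\;\alpha_ix+(i+1)\Delta\;\ge\;W,
\]
and all guards are met. If the play reaches a state $t\in U_{i-1}$, this inequality gives
$y\ge f(t,x)$, so he wins from there. If the strategy picks a reply $(g,\omega,t)$, then $t\in F$,
so he can raise his counter above the finite threshold and wins again.
If neither happens, he answers every challenge.
\end{proof}

\begin{lemma}\label{lem:spoiler}
Assume $F\setminus U_{i-1}\subseteq L_{\alpha_i}$. Let $\beta\ge\alpha_i$ be such that no element
of $\Gamma$ lies strictly between $\alpha_i$ and $\beta$.
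If Spoiler wins $G_i$ from $s$, then $s\in L_\beta$.
\end{lemma}
\begin{proof}
A cycle won by Spoiler has $\bar e<\alpha_i\bar d$, with $|\bar d|\le K$ and $|\bar e|\le KW$.
It follows that
\begin{equation}\label{eq:cycle}
\bar e-\alpha_i\bar d\le-1/K\qquad\text{and}\qquad \bar e-\beta\bar d\le0 .
\end{equation}
The first inequality holds because $\alpha_i$ has denominator at most $K$.
The second is clear if $\bar d\ge0$. If $\bar d<0$, then $\bar e/\bar d$ is an element of $\Gamma$
greater than $\alpha_i$, and hence at least $\beta$.

Suppose that $f(s,x)<\beta(x-2K)-KW$ for some $x$. We build an infinite sequence $(s_k,x_k)$,
starting from $(s_0,x_0)=(s,x)$. Spoiler follows her strategy with rollback, and picks a challenge
with effect $d_k$. Duplicator picks a reply $(g_k,e_k,s_{k+1})$ that is good for $f$ at $(s_k,x_k)$,
and we set $x_{k+1}=x_k+d_k$.

To see that this is always possible, assume that $k$ rounds have been played.
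Since the replies were good, the second inequality in~\eqref{eq:cycle} gives
\[
f(s_k,x_k)-\beta x_k\;\le\; f(s,x)-\beta x+\sum_{j<k}(e_j-\beta d_j)
\;\le\; f(s,x)-\beta x+K(W+\beta)\;<\;-\beta K .
\]
As $f\ge0$, this forces $x_k>K$. So the next challenge is enabled and has a good reply.
This reply has $f(s_{k+1},x_{k+1})<\infty$ with $x_{k+1}\ge K$, so $s_{k+1}\in F$ by
Lemma~\ref{lem:vertical}. Thus it is a legal move in $G_i$. Because Spoiler's strategy is winning,
$e_k\neq\omega$ and $s_{k+1}\notin U_{i-1}$, and the play goes on.

Infinitely many cycles are deleted in this play. By the first inequality in~\eqref{eq:cycle},
\[
f(s_k,x_k)-\alpha_ix_k\;\le\; f(s,x)-\alpha_ix+\sum_{j<k}(e_j-\alpha_id_j)
\;\longrightarrow\;-\infty .
\]
But all $s_k$ lie in $F\setminus U_{i-1}\subseteq L_{\alpha_i}$, so the left side is bounded
from below. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:belt}}

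We have $F\setminus U_{i-1}\subseteq L_{\alpha_i}$ for $0\le i\le m$, by induction on $i$.
Indeed, $L_0=F$. If the inclusion holds for $i<m$ and $s\in F\setminus U_i$, then Spoiler wins
$G_i$ from $s$ by Lemma~\ref{lem:duplicator}, and $s\in L_{\alpha_{i+1}}$ by Lemma~\ref{lem:spoiler}.
In the same way, a state $s\in F\setminus U_m$ would lie in $L_\beta$ for all $\beta\ge\alpha_m$.
This is impossible because $f(s,2K+1)$ is finite, so $U_m=F$.

For $s\in F$ let $\lambda_s=\alpha_i$, where $i$ is least with $s\in U_i$.
Then $s\in U_i\cap L_{\alpha_i}$. This gives Point~1, since both $(m+2)\Delta+1$ and
$2K\alpha_i+KW$ are at most $C$. For $s\notin F$ let $\lambda_s=\infty$.
Point~2 is then Lemma~\ref{lem:vertical}.

For Point~3, note that the finite values in column $K$ of $f$ are at most $H=C+K^2W$.
The columns $x<K$ contain at most $K^2$ values. So they avoid an interval $(T-W,T]$ for some
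$T\in\{H+W,H+2W,\dots,H+(K^2+1)W\}$, and $T\le2C$.
Obtain $h$ from $f$ by subtracting $1$ from every finite value above $T$ in these columns.
Good replies remain good. At an unchanged entry this is because $h\le f$.
A lowered entry is still at least $T\ge W$, and its good replies lead to entries that were
either lowered as well or are at most $T-W$.
So $h$ is safe, and by Lemma~\ref{lem:least} nothing was lowered. \qed

\section{Strong Simulation is PSPACE-complete}\label{sec:pspace}

This section applies to every reply table of polynomial width. Put $X=4CK^2$.
If column $x$ of $h$ fits $\lambda$, its \emph{offsets} are the numbers
$u(s,x)=h(s,x)-\lambda_sx$, for the states $s$ with $\lambda_s<\infty$.

\begin{lemma}\label{lem:offsets}
Let $x\ge X$, and let columns $x-1$, $x$, $x+1$ of $h$ fit $\lambda$. Whether $h$ is safe at $x$
depends only on $\lambda$ and the offsets of these columns, and not on $x$.
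\end{lemma}
\begin{proof}
All challenges are enabled, and the finite entries are those with finite slope.
So consider a state $s$ and a reply $(g,e,t)$ with $\lambda_s,\lambda_t<\infty$.
The condition $h(s,x)\ge g$ reads $u(s,x)\ge g$ if $\lambda_s=0$.
Otherwise it is true, since $h(s,x)\ge x/K-C\ge W$.
The condition $h(t,x+d)\le h(s,x)+e$ is true if $e=\omega$, and otherwise reads
\[
(\lambda_t-\lambda_s)\,x\;\le\;u(s,x)-u(t,x+d)+e-\lambda_td .
\]
The right side has absolute value at most $3C$. The left side is $0$ if $\lambda_t=\lambda_s$.
Otherwise its absolute value is at least $x/K^2\ge4C$, so the sign of $\lambda_t-\lambda_s$ decides.
\end{proof}

Call the offsets of columns $x$ and $x+1$ the \emph{window} at $x$.
Each offset lies in $[-C,C]$ and is a multiple of $1/\rho$, where $\rho\le K$ is the denominator
of $\lambda_s$. So for fixed $\lambda$ there are at most $P=(2CK+1)^{2K}$ different windows.

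\paragraph{A PSPACE procedure.}
Let $s_0=(q_0,q_0')$ and $N=\max\{n,X\}+P$. Guess $\lambda:S\to\Gamma\cup\{\infty\}$, and then guess
columns $0,1,\dots,N+1$ of a function $h$, one after the other. Accept iff
\begin{enumerate}
\item all these columns fit $\lambda$,
\item $h$ is safe at $0,1,\dots,N$, and
\item $h(s_0,n)\le n'$.
\end{enumerate}
Only $\lambda$, the column number and three consecutive columns have to be stored.
All finite entries are at most $KW(N+1)+2C$, so polynomially many bits suffice.

\paragraph{Correctness.}
If $q_0n\simul q_0'n'$, then guessing $h=f$ succeeds, by Lemma~\ref{lem:least} and
Theorem~\ref{thm:belt}.

Conversely, suppose that the procedure accepts. Then $h$ has equal windows at some $x_1<x_2$
between $\max\{n,X\}$ and $N$. Let $\ell=x_2-x_1$. For finite $\lambda_s$, the number
$\lambda_s\ell=h(s,x_2)-h(s,x_1)$ is a non-negative integer. Keep the columns up to $x_2+1$,
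and define all later ones by
\[
h(s,x)=h(s,x-\ell)+\lambda_s\ell .
\]
Now all columns fit $\lambda$, and the offsets have period $\ell$ from column $x_1$ on.
Safety at $x\le x_2$ has been checked. Safety at $x>x_2$ follows from safety at $x-\ell$ by
Lemma~\ref{lem:offsets}. So $h$ is safe, and Lemma~\ref{lem:least} gives
$f(s_0,n)\le h(s_0,n)\le n'$, that is, $q_0n\simul q_0'n'$.

By Savitch's theorem, this proves Theorem~\ref{thm:main} for strong simulation. \qed

\begin{remark}
The periodicity of $\simul$ can be recovered as well. Take equal windows of $f$ at $x_1$ and
$x_2=x_1+\ell$ in $[X,X+P]$. Form one function by replacing $f(s,x)$ with
$f(s,x-\ell)+\lambda_s\ell$ for $x\ge x_2$. Form another by replacing it with
$f(s,x+\ell)-\lambda_s\ell$ for $x\ge x_1$, leaving infinite entries infinite.
Both are safe by Lemma~\ref{lem:offsets}, so both are at least $f$.
Hence $f(s,x+\ell)=f(s,x)+\lambda_s\ell$ for all $x\ge x_1$, and $\simul$ has a semilinear
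description of exponential size.
\end{remark}

\section{Application to Weak Simulation Checking}\label{sec:weak}

All that is missing for weak simulation is a reply table.

\begin{lemma}\label{lem:weak}
The weak steps of $\net'$ have a reply table of width $W=2|Q'|$, which can be computed in
polynomial space.
\end{lemma}
\begin{proof}
Fix $q'$, $a$ and $p'$. If $a=\tau$, take the graph of $\tau$-transitions of $\net'$, with source
$q'$ and target $p'$. If $a\neq\tau$, take two copies of that graph, and let the $a$-transitions
lead from the first copy to the second. The source is then $q'$ in the first copy, and the target
is $p'$ in the second. The \emph{guard} of a path is the least initial value that keeps the counter
non-negative along it. Thus $q'y\wstep{a}p'y'$ iff some path from source to target has guard at
most $y$ and effect $y'-y$. We list
\begin{itemize}
\item $(g,e,p')$ for each simple path from source to target with guard $g$ and effect $e$;
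\item $(g,\omega,p')$ for each lasso from the source that has guard $g$, whose cycle has positive
  effect, and from whose last node the target is reachable in the graph.
\end{itemize}
Here a \emph{lasso} is a simple path followed by one edge back to a node on it.
All these paths have at most $W$ edges. This bounds $g$ and $|e|$, and lets us enumerate the paths
in polynomial space.

Property (R1) is clear for a simple path. For a lasso, repeat its cycle until the counter is as
large as required, and then follow a fixed path to the target.
For (R2), take a shortest path from source to target with guard at most $y$ and effect at least
$y'-y$. It contains no cycle of effect $\le0$, since cutting one out would not lower any later
counter value. So the path is simple, or begins with a lasso of the kind listed.
In both cases we get a triple as required.
\end{proof}

Running the procedure of Section~\ref{sec:pspace} with this table completes the proof of
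Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

One finite game per slope is enough to place both strong and weak simulation on OCN in PSPACE.
The proof uses Duplicator's effects only through $W$, and the numbers stored by the procedure
have length polynomial in $K$, $\log W$ and $\log n$.
So Theorem~\ref{thm:main} remains true if the effects in $\net'$ are arbitrary integers written
in binary. For this, multiply $W$ by a bound on their absolute values, and enumerate the replies
when they are needed instead of storing the table.
If both nets have binary effects, strong simulation is EXPSPACE-complete~\cite{JOS2023}.

\end{document}
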